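# Exact bounds for sets of mutually orthogoval planes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Two planes of the same order on the same point set, both projective or both affine, are *orthogoval* if every line of one meets every line of the other in at most two points. Colbourn, Ingalls, Jedwab, Saaltink, Smith and Stevens [2] introduced the term. Their foremost open problem is to find the largest size of a set of mutually orthogoval planes of order $q$.

**Previous results.** The best results I know of are the following.

* *Projective planes.* An orthogoval pair of Desarguesian planes exists for every prime power $q$ (see [1], [3] and [2, Theorem 2.2]). The maximum is 2 for $q=2,4,5$ and 4 for $q=3$, partly by computer. For larger $q$ it was only known to lie between 2 and $q+2$, even for Desarguesian planes [2].
* *Affine planes of order $2^n$.* There are two planes for every $n$, three when $\gcd(n,6)=1$, and seven when $n=2,3$ [2]. All these examples consist of Desarguesian planes with a common translation group. Whether three exist when $n>3$ and $\gcd(n,6)>1$ is left open in [2], where a long computer search for $n=4$ found none.

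Saaltink [7] extended these constructions to higher dimensions. He records the same results for planes and asks whether the upper bounds can be improved.

**New results.** The first theorem lowers the upper bound from $q+2$ to the exact value for Desarguesian projective planes of large odd order.

**Theorem A.** *There is an absolute constant $q_0$ such that, for every odd prime power $q\ge q_0$, the largest set of mutually orthogoval projective planes containing $\mathrm{PG}(2,q)$ has size exactly 2. The other planes are not assumed to be Desarguesian.*

The second theorem extends the three-plane construction to all odd $n$. It also determines the maximum in the setting of the constructions and searches of [2].

**Theorem B.**

1. *For every odd $n\ge3$ there are three mutually orthogoval Desarguesian affine planes of order $2^n$.*
2. *For every $n\ge4$, the largest set of mutually orthogoval Desarguesian affine planes of order $2^n$ with a common translation group has size exactly 3 if $n$ is odd, and exactly 2 if $n$ is even.*

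The constant $q_0$ is effective, but I have not computed it. Theorem A makes no claim about even orders, and Theorem B(2) makes none about affine planes outside the stated class.

Sections 2–6 prove Theorem A. Three planes give two families of conics, which a counting argument shows must osculate almost everywhere. This forces many conics of one family onto a curve of bounded degree in the space of conics, contradicting Weil's bound. Sections 7–8 prove Theorem B and can be read independently.

## 2. Bundles of conics

In Sections 2–6, $q$ is odd and $N=q^2+q+1$. A *rational* point or line is one defined over $\mathbb F_q$. Points $P$ and lines $L$ are represented by nonzero column vectors, and $(P,L)$ is a *flag* if $P\cdot L=0$. A *conic* is a nonsingular symmetric $3\times3$ matrix over $\mathbb F_q$, up to scalars.

Call a set $S$ of $N$ conics a *bundle* if $M-tM'$ is nonsingular for all distinct $M,M'\in S$ and all $t\in\mathbb F_q$. The identity
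$$M^{-1}-t^{-1}M'^{-1}=-t^{-1}M^{-1}(M-tM')M'^{-1}\tag{1}$$
shows that the dual conics $S^*=\{M^{-1}:M\in S\}$ then also form a bundle.

**Lemma 1.**

(a) *The lines of a plane orthogoval to $\mathrm{PG}(2,q)$ form a bundle.*

(b) *Let $S$ be a bundle. For each point $P$, the map $M\mapsto MP$ is a bijection from $S$ to the set of lines. For each line $L$, restriction to $L$ is a bijection from $S$ to the nonzero binary quadratic forms up to scalars. In particular, $S$ is the line set of a projective plane.*

*Proof.* (a) By Segre's theorem [8], every oval of $\mathrm{PG}(2,q)$ is a conic. Given a flag $(P,L)$, exactly $q$ of the $q+1$ conics through $P$ meet $L$ again, so exactly one is tangent to $L$ at $P$. Hence two of the conics, $M$ and $M'$, have different tangents at their unique common rational point $P$.

Suppose $M-tM'$ is singular, so that $t\ne0$. This curve is smooth at $P$, so it contains a unique line through $P$, which is therefore rational. That line is not tangent to $M$, so it meets $M$ in a second rational point. This point also lies on $M'$, a contradiction.

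(b) If either map failed to be injective, some $M-tM'$ would kill $P$ or vanish on $L$, and so would be singular. Both target sets have size $N$. The second bijection shows that any two points lie on exactly one member of $S$. ∎

For a bundle and vectors $P,L$ forming a flag, let $M(P,L)$ be the unique matrix that represents a member of the bundle and satisfies $M(P,L)P=L$. Its determinant plays the role of curvature at the flag. The next lemma is in the spirit of Segre's lemma of tangents.

**Lemma 2.** *For every bundle there are functions $\kappa,\lambda:\mathbb F_q^3\setminus\{0\}\to\mathbb F_q^*$ such that, on all flags,*
$$\det M(P,L)=\kappa(L)/\lambda(P).$$

*Proof.* For a set $X$ of vectors representing each projective point once, let $\pi(X)$ be the product of their first nonzero coordinates. For $g\in \mathrm{GL}_3(q)$, the ratio $\pi(gX)/\pi(X)$ does not depend on $X$. It is therefore a homomorphism in $g$, and is trivial on the perfect group $\mathrm{SL}_3(q)$.

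Fix a matrix for each member of the bundle. Choose a basis $e_1,e_2,e_3$ of determinant 1 with $e_1=P$ and $e_1\times e_2=L$, and write $m_{ij}=e_i^TMe_j$. By Lemma 1(b) we may define
$$\lambda=\pi\{(m_{11},m_{12},m_{13}):M\in S\},\qquad \kappa=-\pi\{(m_{11},m_{12},m_{22}):M\in S\}.$$
By $\mathrm{SL}_3$-invariance, $\lambda$ depends only on $P$. The vector $L$ determines $(e_1,e_2)$ up to $\mathrm{SL}_2$, which acts on binary quadratic forms with determinant 1. So $\kappa$ depends only on $L$.

The two products have the same factors, except at the unique $M$ with $m_{11}=m_{12}=0$. For this matrix $M(P,L)=M/m_{13}$, and
$$\kappa/\lambda=-m_{22}/m_{13}=\det(M/m_{13}).\qquad∎$$

## 3. How two orthogoval bundles intersect

Until the end of Section 6, suppose that $S_1,S_2$ are *orthogoval bundles*: every $B\in S_1$ and $C\in S_2$ share at most two rational points. By Lemma 1 and the known existence of pairs, Theorem A follows once we show that this is impossible for large $q$.

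Write $B\cdot C$ for the intersection divisor on $B$, which has degree 4. Let $P,P'$ denote distinct rational points, and $Z_k$ a closed point of degree $k$.

**Lemma 3.** *Fix $B\in S_1$. For exactly one $C\in S_2$, the divisor $B\cdot C$ has one of the types*
$$4P,\qquad 2P+2P',\qquad 2Z_2.$$
*For every other $C\in S_2$ it has one of the types*
$$Z_4,\qquad P+Z_3,\qquad P+P'+Z_2,\qquad 3P+P'.$$

*Proof.* Every effective rational divisor of degree 2 on $B$ is cut out by a rational line. By Lemma 1(b), it is contained in $B\cdot C$ for exactly one $C\in S_2$. Give the divisors $P+P'$ weight $-1$, and the divisors $2P$ and $Z_2$ weight $+1$. The total weight is
$$-\binom{q+1}2+(q+1)+\binom q2=1.$$

Now add the weights of the degree 2 divisors contained in a given $B\cdot C$. The sum is 1 for each type in the first list and 0 for each type in the second. The only other types with at most two rational points are $2P+Z_2$ and $Z_2+Z_2'$, and both give 2. These nonnegative sums total 1, which proves the lemma. ∎

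Write $M_i(P,L)$ for the normalized matrices of $S_i$. Call a flag *regular* if $\det M_1(P,L)=\det M_2(P,L)$, and *special* if these two conics intersect in $4P$.

In the basis used in Lemma 2, $M_2-M_1$ is a form $\delta x_2^2+\delta'x_2x_3+\delta''x_3^2$, and regularity means $\delta=0$. On either conic, $x_2$ and $x_3$ vanish at $P$ to orders 1 and 2. So a flag is regular exactly when the intersection multiplicity at $P$ is at least 3.

By Lemma 3, each $B\in S_1$ accounts for one special flag, or two irregular flags, or neither. Counting flags projectively, we get
$$\#\{\text{special flags}\}+\tfrac12\#\{\text{irregular flags}\}\le N.\tag{2}$$

**Lemma 4.** *The dual bundles $S_1^*,S_2^*$ are orthogoval.*

*Proof.* A rational member of rank 2 in the pencil of $B$ and $C$ is a pair of distinct lines. It is determined by a Galois-stable unordered splitting of $B\cdot C$ into two distinct divisors of degree 2 over $\overline{\mathbb F}_q$. Each type in Lemma 3 has at most one such splitting. By (1), the pencil of the dual conics also has at most one rational member of rank 2.

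Two conics with three or four common rational points have intersection $2P+P'+P''$ or $P+P'+P''+P'''$. Their pencil contains at least two rational members of rank 2. Hence the dual conics share at most two rational points. ∎

## 4. No curve of bounded degree contains many of the conics

**Lemma 5.** *Fix an integer $K$. If $q$ is large enough in terms of $K$, no curve of degree at most $K$ in the space $\mathbb P^5$ of conics contains $q/2$ members of $S_1$, or $q/2$ members of $S_2$.*

*Proof.* By symmetry we treat $S_1$. Say that $C\in S_2$ *touches* $B\in S_1$ if they share exactly one rational point. Each $B$ is an oval in the plane $S_2$, and conversely, so each conic touches exactly $q+1$ members of the other bundle.

First, distinct $B,B'\in S_1$ are both touched by exactly one $C$. This is Glynn's tangency theorem [3], and we include a proof. Counting rational points gives
$$\sum_{C\in S_2}(|B\cap C|-1)(|B'\cap C|-1)=\big((q+1)^2+q\big)-2(q+1)^2+N=0.$$
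If $k$ conics touch both, the sum has $N-2(q+1)+k$ nonzero terms, each $\pm1$. So $k$ is odd. For fixed $B$, the sum of $k$ over the $N-1$ choices of $B'$ is $(q+1)q=N-1$. Hence $k=1$.

Next, let $\Delta(B,C)$ be the discriminant of the binary cubic $\det(sB+tC)$. It has degree 6 in each matrix, and is nonzero exactly when the conics meet in four distinct geometric points. In that case the roots of the cubic correspond to the three pairings of these points. So, if $\chi$ is the quadratic character, $\chi(\Delta)$ is the sign of the Frobenius permutation of the four points. By Lemma 3, for $B\in S_1$ and $C\in S_2$,
$$\chi(\Delta(B,C))=1\iff B\cdot C\text{ has type }P+Z_3.$$
For each $B$, this holds for at least $q$ of the $q+1$ conics touching $B$.

Suppose the curve exists. Some geometrically irreducible component $X$ contains at least $q/(2K)$ members of $S_1$. It is defined over $\mathbb F_q$, since otherwise it would have at most $K^2$ rational points. Choose a set $\mathcal B$ of $\lfloor q/(3K)\rfloor$ members of $S_1$ that are smooth points of $X$.

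Since $|\mathcal B|\le q$, each $B\in\mathcal B$ has a partner $C_B\in S_2$ that satisfies $\chi(\Delta(B,C_B))=1$ and touches no other member of $\mathcal B$. Put $\chi_B=\chi(\Delta(\cdot,C_B))$ on $X(\mathbb F_q)$. Then $\chi_B(B)=1$, so $\chi_B$ has at most $6K$ zeros. Apart from these zeros, it equals $-1$ on $\mathcal B\setminus\{B\}$.

Let $r=4K$. Choose $B_1,\dots,B_r\in\mathcal B$ successively so that $\chi_{B_i}(B_j)=-1$ for $i<j$. For $i\ne j$, the product $\chi_{B_i}\chi_{B_j}$ takes both values $\pm1$ on $\mathcal B$. Hence $\Delta(\cdot,C_{B_i})/\Delta(\cdot,C_{B_j})$ is not a constant times a square in $\mathbb F_q(X)$. The Hasse–Weil bound [10], applied to $X$ and to the resulting geometrically irreducible double cover, gives
$$|X(\mathbb F_q)|=q+O_K(\sqrt q),\qquad \sum_{X(\mathbb F_q)}\chi_{B_i}\chi_{B_j}=O_K(\sqrt q).$$
Therefore
$$r^2\Big(\frac q{3K}-O_K(1)\Big)\le\sum_{X(\mathbb F_q)}\Big(\sum_i\chi_{B_i}\Big)^2\le rq+O_K(\sqrt q).$$
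Since $r=4K$, this fails for large $q$. ∎

From now on $q$ is large, and "bounded" means bounded by an absolute constant.

## 5. The conics through one point

**Proposition 6.** *Suppose $P$ lies in at most two irregular flags. Then there is a vector $a_P\ne0$ with $a_P\cdot P=0$ such that, for all $L$ through $P$,*
$$M_2(P,L)=M_1(P,L)+La_P^T+a_PL^T.\tag{3}$$

*Proof.* Take $P=(0,1,0)$ and affine points $(x,y,1)$. For $d\in\mathbb F_q$, the member of $S_1$ tangent at $P$ to the line $x=d$ is the graph of
$$f_d=\frac{\gamma_d}{u}(1+s_du+t_du^2),\qquad u=x-d,\quad\gamma_d\ne0.$$
The remaining member through $P$ is the graph of a quadratic polynomial $f_\infty$. Use tildes for the corresponding objects of $S_2$. The flag at $d$ is regular exactly when $\gamma_d=\tilde\gamma_d$.

**Step 1: one formal map carries $f_d$ to $\tilde f_d$.** Each affine point lies on exactly one conic through $P$. So for $e\in\mathbb F_q$, the values $f_d(e)$ with $d\in(\mathbb F_q\cup\{\infty\})\setminus\{e\}$ run through $\mathbb F_q$. Consequently the Rédei-type product $\prod_d(y-f_d(x))$ has residue $-\gamma_e(y^q-y)$ at its simple pole $x=e$. Thus
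$$\Psi(x,y)=\frac{\prod_{d\in\mathbb F_q\cup\{\infty\}}(y-f_d(x))}{y^q-y}+\sum_{e\in\mathbb F_q}\frac{\gamma_e}{x-e}$$
is a polynomial in $x$. Expand it as
$$\Psi=y+\sum_{k\ge0}g_k(x)y^{-k}.$$
Each $g_k$ is the polynomial part of a signed sum of elementary symmetric functions of the $f_d$ of order at most $k+1$. At $x=\infty$, the function $f_\infty$ has degree 2 and the other $f_d$ have degree at most 1. So $\deg g_k\le k+2$.

For $d\in\mathbb F_q$ we have $1/f_d\in u\mathbb F_q[[u]]$, so we may substitute $y=f_d$. This gives
$$\Psi(x,f_d)=\sum_e\frac{\gamma_e}{x-e}\quad\text{in }\mathbb F_q((u)).$$
The same holds for $S_2$. Hence
$$\tilde\Psi(x,\tilde f_d)=\Psi(x,f_d)+\rho(x),\qquad \rho=\sum_e\frac{\tilde\gamma_e-\gamma_e}{x-e},$$
and $\rho$ has at most two nonzero terms. Invert the series $\tilde\Psi$ with respect to $y$. For every $d$ that is not a pole of $\rho$, we obtain
$$\tilde f_d=f_d+c_0(x)+\sum_{k\ge1}c_k(x)f_d^{-k}.\tag{4}$$

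The $c_k$ do not depend on $d$. Each is a universal integer polynomial in $\rho,g_i,\tilde g_i$. It is homogeneous of weight $k+1$ if $\rho$ has weight 1 and $g_i,\tilde g_i$ have weight $i+1$. Thus $c_0,\dots,c_{12}$ are rational functions of bounded degree. If $\rho=0$, then $c_k$ is a polynomial of degree at most $2k+2$.

Write $c^{[j]}$ for the $j$th Hasse derivative, so that $c(d+u)=\sum_j c^{[j]}(d)u^j$. We have $c_0=\rho+g_0-\tilde g_0$, with $\deg(g_0-\tilde g_0)\le2$. Therefore
$$c_0^{[2]}=0\ \Longrightarrow\ \rho=0\text{ and }c_0\text{ is a polynomial of degree at most }1.\tag{5}$$

**Step 2: $c_1=0$ and $c_0^{[2]}=0$.** Treat $d,\gamma,s,t$ as indeterminates and put $f=\gamma(1+su+tu^2)/u$. For $j\ge2$, let $E_j(d,\gamma,s,t)$ be the coefficient of $u^j$ in $\sum_{k\ge0}c_k(d+u)f^{-k}$. By (4), $E_j$ vanishes at $(d,\gamma_d,s_d,t_d)$ for all but at most two $d\in\mathbb F_q$. With all $c_k^{[j]}$ evaluated at $d$,
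$$\begin{aligned}
E_2={}&c_0^{[2]}+\frac{c_1'-c_1s}{\gamma}+\frac{c_2}{\gamma^2},\\
E_3={}&c_0^{[3]}+\frac{c_1^{[2]}-c_1's+c_1(s^2-t)}{\gamma}+\frac{c_2'-2c_2s}{\gamma^2}+\frac{c_3}{\gamma^3},\\
E_4={}&c_0^{[4]}+\frac{c_1^{[3]}-c_1^{[2]}s+c_1'(s^2-t)+c_1(2st-s^3)}{\gamma}\\
&+\frac{c_2^{[2]}-2c_2's+c_2(3s^2-2t)}{\gamma^2}+\frac{c_3'-3c_3s}{\gamma^3}+\frac{c_4}{\gamma^4}.
\end{aligned}$$

Lemma 5 rules out the following situation, since it puts $q-O(1)$ members of $S_1$ on a curve of bounded degree.

> (†) For all but boundedly many $d$, the pair $(d,\gamma_d)$ satisfies a fixed nonzero polynomial equation of bounded degree, and $s_d,t_d$ are fixed rational functions of $(d,\gamma_d)$ of bounded degree.

*Suppose $c_1=0$ and $c_0^{[2]}\ne0$.* Then $c_2\ne0$, since otherwise $c_0^{[2]}$ would have at least $q-2$ zeros. Now $E_2=0$ is a nontrivial equation in $(d,\gamma)$, while $E_3=0$ determines $s$ and $E_4=0$ determines $t$. This is (†).

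*Suppose $c_1\ne0$.* Solve $E_2=E_3=0$ for $s$ and $t$ as Laurent polynomials in $\gamma$ over $\mathbb F_q(d)$. With $\theta=c_0^{[2]}/c_1$, we get
$$s=\theta\gamma+s_0+s_1\gamma^{-1},\qquad t=s^2+(\text{terms in }\gamma,1,\gamma^{-1},\gamma^{-2}).$$
Since (†) is impossible, substituting these expressions makes $E_4,\dots,E_{12}$ vanish identically.

The coefficient of $\gamma^2$ in $E_4$ is $c_1\theta^3$, so $\theta=0$. By (5), $\rho=0$ and $c_0^{[j]}=0$ for all $j\ge2$. It follows from $E_3=0$ that $t=t_0+t_1\gamma^{-1}+t_2\gamma^{-2}$. Here $s_0,s_1,t_0,t_1,t_2$ denote elements of $\mathbb F_q(d)$. Put
$$r=1+s_0u+t_0u^2,\qquad \ell=s_1+t_1u,\qquad w=\frac{u}{\gamma r},$$
so that $f=w^{-1}+\ell+t_2rw$.

The vanishing of $E_2,\dots,E_{12}$ says that
$$\sum_{k\ge1}c_k(x)f^{-k}\equiv c_1(d)u/\gamma\pmod{u^{13}}.$$
With the $c_k$ evaluated at $x=d+u$, the left side is
$$c_1w+(c_2-c_1\ell)w^2+(c_3-2c_2\ell+c_1\ell^2-c_1t_2r)w^3+O(\gamma^{-4}).$$
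Compare the coefficients of $\gamma^{-1},\gamma^{-2},\gamma^{-3}$. They show that $c_1(x)-c_1(d)r$ and the two bracketed expressions are divisible by $u^{10}$. All three are polynomials in $u$ of degree at most 8, so they vanish. Thus
$$r=\frac{c_1(x)}{c_1(d)},\qquad \ell=\frac{c_2(x)}{c_1(x)},\qquad \frac{t_2}{c_1(d)}=\frac{c_1(x)c_3(x)-c_2(x)^2}{c_1(x)^3}.$$
So $\deg c_1\le2$, and $\ell=\ell(x)$ is a polynomial of degree at most 1 that does not depend on $d$. The last equation equates a function of $d$ with a function of $x$, so both sides equal a constant $\beta$.

For all but boundedly many $d\in\mathbb F_q$ we therefore have
$$f_d=\frac{c_1(x)}{v_d}+\ell(x)+\beta v_d,\qquad v_d=\frac{c_1(d)}{\gamma_d}(x-d),\quad c_1(d)\ne0.$$
Take two such values $d\ne e$. If $v_d$ and $v_e$ have different slopes, they agree at some $x\in\mathbb F_q\setminus\{d,e\}$, and there $f_d(x)=f_e(x)$. If they have the same slope, then $f_d/x$ and $f_e/x$ take the same value $\alpha$ at $x=\infty$, so both conics contain $(1,\alpha,0)$. Either way, two members of $S_1$ share a second rational point, a contradiction.

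**Step 3.** By Step 2 and (5), $\rho=0$, $c_1=0$ and $\deg c_0\le1$. The coefficients of $u^{-1},1,u$ in (4) give $\tilde f_d=f_d+c_0$ for every $d\in\mathbb F_q$. Both families partition the affine points, so also $\tilde f_\infty=f_\infty+c_0$. Moreover $c_0\ne0$, since the bundles share no conic. This is (3), with $a_P$ the coefficient vector of the linear form obtained by homogenizing $-c_0$. ∎

**Corollary 7.** *Every flag is regular, and (3) holds at every point.*

*Proof.* If (3) holds at $P$, then all flags at $P$ are regular and $(P,a_P)$ is special. So $P$ contributes at least 1 to the left side of (2). Any other point lies in at least three irregular flags and contributes at least $3/2$. There are $N$ points, so by (2) there are no points of the second kind. ∎

## 6. Proof of Theorem A

We need a form of a result of Smith and Völklein [9], which we prove directly.

**Lemma 8.** *Let $\Phi(P,L)\in\mathbb F_q$ be defined for all vectors with $P\cdot L=0$, and be linear in each variable when the other is fixed. Then $\Phi(P,L)=L\cdot AP$ for some matrix $A$.*

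*Proof.* Send a matrix $A$ to the four linear forms $L\mapsto L\cdot AP$ on $P^\perp$, for $P=(1,0,0),(0,1,0),(0,0,1),(1,1,1)$. This linear map from dimension 9 to dimension 8 has the scalar matrices as its kernel, so it is onto. After subtracting a suitable $L\cdot AP$, we may assume that $\Phi(P,\cdot)=0$ at these four points.

For $P=(x,y,1)$, write $\Phi(P,L)=L_1\xi+L_2\eta$. Linearity along vertical and horizontal lines shows that $\xi=\xi(x)$ and $\eta=\eta(y)$. Both functions vanish at 0 and 1.

Linearity along the line $y=mx$ gives $\eta(mx)-m\xi(x)=x\eta(m)$. Taking $m=1$ gives $\eta=\xi$. So $\xi(x)/x$ is a homomorphism from $\mathbb F_q^*$ to $(\mathbb F_q,+)$, and hence is zero. Thus $\Phi$ vanishes at all affine points, and by linearity everywhere. ∎

Apply Corollary 7 to the dual bundles, using Lemma 4. For each $L$ we get a vector $b_L$ with $b_L\cdot L=0$ and
$$M_2(P,L)^{-1}=M_1(P,L)^{-1}+Pb_L^T+b_LP^T.\tag{6}$$

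Fix a flag, and write $M=M_1(P,L)$, $a=a_P$, $b=b_L$. The product of (3) and (6) is the identity matrix. Expanding it and multiplying on the left by $M^{-1}$ gives $Pz^T+zP^T=0$, where $z=M^{-1}a+b+\frac12(a\cdot b)P$. Since $q$ is odd, $z=0$. That is,
$$M^{-1}a+b=-\tfrac12(a\cdot b)P.\tag{7}$$

Define scalars $\mu,\nu$ by $a\times L=\mu P$ and $b\times P=\nu L$. Expanding $b\times(a\times L)$ gives $a\cdot b=-\mu\nu$. Taking the cross product of (7) with $P=M^{-1}L$ gives $\mu/\det M+\nu=0$. With $\kappa,\lambda$ from Lemma 2 for $S_1$, we can therefore define
$$\Phi(P,L)=\lambda(P)\mu=-\kappa(L)\nu.$$
The first expression is linear in $L$, and the second is linear in $P$. By Lemma 8, $\Phi=L\cdot AP$ for a fixed matrix $A$. Comparing cross products with all $L$ through $P$, and with all $P$ on $L$, yields
$$\lambda(P)a_P=AP\times P,\qquad \kappa(L)b_L=L\times A^TL.\tag{8}$$

Now fix one matrix $M$ representing a member of $S_1$. Let $P$ vary on this conic and put $L=MP$, so that $M=M_1(P,L)$. The matrix $A^TM-MA$ is skew-symmetric, so it acts as $X\mapsto\omega\times X$ for a fixed vector $\omega$. Multiply (7) by $\kappa(L)=\lambda(P)\det M$ and use (8):
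$$-\frac{\Phi^2}{2\lambda(P)}P=MAP\times L+L\times A^TMP=L\times(\omega\times P)=-(L\cdot\omega)P.$$

If $\Phi=0$, then $a_P$ is proportional to $L$ and the flag is special. By Lemma 3 this happens at no more than one point of the conic. At the other points, of which there are at least $q$,
$$a_P=\frac{2(MP\cdot\omega)}{(MP\cdot AP)^2}\,AP\times P.$$
Substitute this into (3), clear the denominator, and parametrize $P$ by binary quadratic forms. The conics $M_2(P,MP)$ then lie on a curve of degree at most 8 in $\mathbb P^5$. They are distinct, because $M_2(P,MP)$ meets $M$ with multiplicity at least 3 at $P$.

So this curve contains at least $q$ members of $S_2$, contradicting Lemma 5. Theorem A follows. ∎

## 7. Three affine planes for every odd $n$

Let $q=2^n$ with $n$ odd. Let $\Pi$ be the affine plane on $\mathbb F_{q^2}$, viewed as a vector space over $\mathbb F_q$. As in [2], we find an additive bijection $f$ such that $f\Pi$ and $f^2\Pi$ are both orthogoval to $\Pi$.

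Since $3\mid q+1$, there is a non-cube $c\in\mathbb F_{q^2}^*$, whereas every element of $\mathbb F_q$ is a cube. Put $\tau(z)=cz^4$ and $f=1+\tau$. In characteristic 2 we have $f^2=1+\tau^2$. For $z\ne0$, the elements
$$\tau(z)/z=cz^3,\qquad \tau^2(z)/z=c^5z^{15}$$
are non-cubes, so they lie outside $\mathbb F_q$.

Thus, for $j=1,2$, the vectors $z$ and $\tau^j(z)$ are independent over $\mathbb F_q$. In particular $f$ is bijective. For a nonzero $\mathbb F_q$-linear form $\ell$ and $t\in\mathbb F_q$,
$$\ell(f^j(tz))=t\,\ell(z)+t^{4^j}\ell(\tau^jz),$$
and the two coefficients are not both zero. Since $\gcd(4^j-1,q-1)=1$, this additive function of $t$ has at most two zeros, and so takes each value at most twice.

Hence $f\Pi$ and $f^2\Pi$ are orthogoval to $\Pi$. Applying $f$ to the pair $\Pi,f\Pi$ shows that they are orthogoval to each other. The three planes are Desarguesian and have the same translations. This proves Theorem B(1). ∎

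## 8. The affine upper bound

Let $q=2^n$ with $n\ge4$. Identify the point set with the common translation group $V\cong\mathbb F_2^{2n}$. Each plane $\Pi$ then comes from an $\mathbb F_q$-vector space structure on $V$. Let $E$ be its two-dimensional space of linear forms, and put $E_i=\{x^{2^i}:x\in E\}$ for $i\in\mathbb Z/n$. The space of all additive maps $V\to\mathbb F_q$ is $\bigoplus_iE_i$.

Let $\Pi'$, with forms $E'$, be orthogoval to $\Pi$. The *support* of an additive map is the set of indices at which its component in $\bigoplus_iE'_i$ is nonzero. We use two facts about a nonzero $x\in E$.

* **(i)** Its support has at least two elements. Otherwise $\ker x$ would be a line of both planes.
* **(ii)** If its support is $\{a,b\}$, then $b-a$ is a unit modulo $n$. Otherwise $\ker x$ would be closed under the $\Pi'$-multiplication by a subfield of order at least 4, and would share at least four points with a line of $\Pi'$.

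Write $\Pi\xrightarrow{k}\Pi'$ if $E\subset E'_a\oplus E'_{a+k}$ for some $a$. The label $k$ is defined up to sign, and is a unit by (ii).

**Proposition 9.** *Either $\Pi\to\Pi'$ or $\Pi'\to\Pi$.*

*Proof.* We use two classical theorems.

* *Payne* [4]: if $g$ is an additive permutation of $\mathbb F_{2^n}$ and $g(x)/x$ is injective on nonzero elements, then $g(x)=\alpha x^{2^k}$ with $\gcd(k,n)=1$.
* *Rado* [6], in defect form [5]: given finitely many subspaces $U_i$, the largest number of independent vectors that can be chosen from distinct $U_i$ is $\min_J\big(|J|+\dim\sum_{i\notin J}U_i\big)$.

A line $W$ of $\Pi'$ through 0 meets exactly $q-1$ of the $q+1$ lines of $\Pi$ through 0 nontrivially. Take the other two as axes. By Payne's theorem, after swapping the axes if necessary, $W$ has equation $y=\alpha x^{2^k}$ with $k<n/2$ and $\gcd(k,n)=1$.

There are $\varphi(n)/2$ such values of $k$. Fix one that occurs for at least $2(q+1)/\varphi(n)$ lines $W$, and put $G=E_0\oplus E_k$. On each of these lines some nonzero $g\in G$ vanishes.

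For $g\in G$ write $g=\sum_i g_i$ with $g_i\in E_i'$. For $v\in V$, let $u_i(v)\in G^*$ be the functional $g\mapsto g_i(v)$, and let $U_i=\{u_i(v):v\in V\}$, a subspace of $G^*$. If $T$ is the union of the supports of the elements of $E$, then $U_i\ne0$ exactly when $i\in T\cup(T+k)$. Call a 4-set $I\subset\mathbb Z/n$ *independent* if a basis of $G^*$ can be chosen with one vector from each $U_i$, $i\in I$.

**Claim.** For a suitable choice of $k$, no 4-set is independent.

Suppose $I$ is independent. In $\Pi'$-coordinates $v=(s,t)$, the functional $u_i(v)$ is linear in $s^{2^i},t^{2^i}$. So $\det(u_i(v))_{i\in I}$ is a binary form. It is nonzero, because its sixteen terms have distinct monomials. Applying Frobenius shifts $I$ cyclically, so the form vanishes on at most
$$D(I)=\min_j\sum_{i\in I}2^{(i+j)\bmod n}$$
lines through 0.

If a nonzero $g\in G$ vanishes on the $\Pi'$-line spanned by $v$, then $g_i(v)=0$ for all $i$, so the determinant vanishes at $v$. Hence
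$$D(I)\ge2(q+1)/\varphi(n).\tag{9}$$

Some cyclic gap of $I$ is at least $\lceil n/4\rceil$, so $D(I)<2q/2^{\lceil n/4\rceil}$. This contradicts (9) whenever $\varphi(n)\le2^{\lceil n/4\rceil}$, which holds for all $n\ge4$ except 7 and 11.

For $n=11$, either some gap is at least 4 and $D(I)<256$, or $I$ is a translate of $\{0,2,5,8\}$ and $D(I)\le293$. Both contradict (9).

For $n=7$, the possible values of $D(I)$ are $15,23,27,29,43$, and 43 arises only for translates of $I_0=\{0,1,3,5\}$. If some $k$ occurs for more than 43 lines, we are done. Otherwise each of $k=1,2,3$ occurs for exactly 43 of the 129 lines, and we take $k=1$. Then only translates of $I_0$ can be independent. After shifting indices, suppose $I_0$ is.

If $j\notin I_0$ and $U_j\ne0$, basis exchange gives an independent set consisting of $j$ and three elements of $I_0$. The only such translates are $I_0+2$, with $j=2$, and $I_0+5$, with $j=6$. So $U_4=0$. The set $T\cup(T+1)$ contains 3 and 5 and has no isolated element, so $U_2\ne0$ and $U_6\ne0$. Hence $I_0+2$ is independent. The same exchange argument applied to $I_0+2$ gives $U_6=0$, a contradiction. This proves the Claim.

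By Rado's theorem there is now a set $J$ with $|J|+\dim\sum_{i\notin J}U_i\le3$. Equivalently,
$$H=G\cap\bigoplus_{j\in J}E'_j\quad\text{has}\quad\dim H\ge|J|+1.$$
Clearly $J$ is nonempty, so there are three cases.

* If $J=\{j\}$, then $E_j'\subset G$, so $\Pi'\to\Pi$.
* If $|J|=3$, then $T\cup(T+k)\subset J$. Since $k$ generates $\mathbb Z/n$ and $n\ge4$, we have $T\ne T+k$. So $|T|\le2$, and $\Pi\to\Pi'$.
* If $|J|=2$, then $H$ meets both $E_0$ and $E_k$ nontrivially. By (i), there are $x,y\in E$ with supports $J$ and $J-k$. The elements $x^{2^k}$ and $y$ of $G$ lie outside $H$, and $\dim G/H\le1$. They are therefore proportional modulo $H$, which gives
$$(J+k)\setminus J=(J-k)\setminus J.$$
Rescale and shift the indices so that $k=1$ and $J=\{0,b\}$, where $b$ is a unit by (ii). If $b=\pm1$, the equation forces $n=3$. Otherwise $\{1,b+1\}=\{-1,b-1\}$, which forces $n=4$ and $b=2$. Both are impossible. ∎

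**Proof of Theorem B(2).** Given a set of planes as in the theorem, orient each pair by Proposition 9. This gives a tournament.

Let $\mathbf x,\mathbf x'$ be columns of basis forms for $E,E'$. By (i), an arrow $\Pi\xrightarrow k\Pi'$ means that
$$\mathbf x=A\,\mathbf x'^{\,2^a}+B\,\mathbf x'^{\,2^{a+k}}\qquad\text{with }A,B\in\mathrm{GL}_2(q),$$
where powers are taken entrywise. Composing such expressions along a directed path gives one term, with invertible coefficient, for each subset of the arrows. Up to a common shift, its Frobenius index is the sum of the labels in that subset. An index that occurs exactly once cannot cancel.

*There is no directed triangle.* Suppose one has labels $k_1,k_2,k_3$. The composite is $\mathbf x=\mathbf x$, so at most one of the eight subset sums occurs exactly once. Complementation pairs off the subsets whose sum is unique, so in fact none does. In particular, for every choice of signs of the labels, some nonempty subset sums to 0.

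Choose the signs so that $k_i=k_j$ whenever $k_i=\pm k_j$. Then no single label or pair sums to 0, so $k_1+k_2+k_3=0$. If all three labels are equal, then $n\mid3$. Otherwise one label, say $k_3$, differs from the other two even up to sign. Reversing its sign gives $k_1+k_2-k_3=0$ as well, so $n\mid2$. Both are impossible, and the tournament is transitive.

*Three planes force $n$ to be odd.* Suppose $\Pi_1\xrightarrow k\Pi_2\xrightarrow l\Pi_3$ and $\Pi_1\xrightarrow m\Pi_3$. Only two of the indices $0,k,l,k+l$ survive in the composite, so $l=\pm k$. Taking $l=k$, the indices $0$ and $2k$ each occur once. Hence
$$l=\pm k,\qquad m=\pm2k.\tag{10}$$
Since $m$ is a unit, $n$ is odd.

*Four planes are impossible.* Order them transitively, with labels $k_{ij}$. Applying (10) to the triples $123$, $134$ and $234$ gives
$$k_{13}=\pm2k_{23},\qquad k_{13}=\pm k_{34},\qquad k_{34}=\pm k_{23}.$$
So $2\equiv\pm1\pmod n$, contrary to $n\ge4$.

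The bounds are attained by Section 7 for odd $n$, and by the pairs of [2, Corollary 3.9] for even $n$. ∎
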